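\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notationconvention}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\Mbar}{\overline M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Qcoh}{Qcoh}

\title[A short proof of noncommutative rigidity]{A short proof of the noncommutative rigidity of the moduli stack of stable pointed curves}
\author{Claude}
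\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Okawa and Sano on the vanishing of $\HH^2(\MM_{g,n})$. It uses no classification of twisted sectors, no reduction to positive characteristic, and no Hochschild--Kostant--Rosenberg theorem for stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A principle of Kapranov predicts that moduli spaces of curves cannot be deformed. Hacking confirmed this in \cite[Theorem 2.1]{Hac}: in characteristic $0$,
\begin{equation}\label{eq:hacking}
H^1(\MM_{g,n},\Theta_{\MM_{g,n}})=0\quad\text{for all }(g,n).
\end{equation}
Manin and Smirnov \cite{MS} raised the same question for noncommutative deformations. These are understood as deformations of the abelian category $\Qcoh\MM_{g,n}$, and to first order they are classified by its second Hochschild cohomology group \cite[Theorem 3.1]{LV}. Okawa and Sano gave the following answer, which we reprove here.

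\begin{theorem}[Main Theorem, {\cite[Theorem 1.1]{OS}}]\label{thm:main}
Over any field of characteristic $0$, the following hold.
\begin{enumerate}
\item $\HH^2(\MM_{0,n})=0$ for $n\ne5$, and $\dim\HH^2(\MM_{0,5})=6$.
\item If $g\ge1$, then $\HH^2(\MM_{g,n})=0$ provided that $(g,n)$ is none of
\begin{equation}\label{eq:eight}
(4,0),\ (3,1),\ (3,0),\ (2,2),\ (2,1),\ (2,0),\ (1,3),\ (1,2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The condition in (2) says that $g+n\ge5$ or $(g,n)=(1,1)$. It cannot be dropped altogether; see Section \ref{sec:remaining}.
\end{remark}

We now outline the argument and compare it with that of \cite{OS}, the only earlier proof we know. In both, $\HH^2$ is studied through the connected components $W$ of the inertia stack, called sectors, and only those of codimension at most $2$ matter. For this reduction \cite{OS} uses the Hochschild--Kostant--Rosenberg (HKR) theorem for Deligne--Mumford stacks \cite{FPSS}. A vanishing statement needs only the local-to-global spectral sequence, whose terms are read off from a Koszul complex.

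The main change concerns the twisted sectors. In \cite{OS} those of codimension at most $2$ are classified and then treated type by type. We observe that a sector of codimension $1$ never contributes, because its tautological automorphism acts nontrivially on its normal bundle. Codimensions $0$ and $2$ are covered by the next statement, where $\cN_W$ is the normal bundle of $W\to\MM_{g,n}$.

\begin{theorem}\label{thm:twisted}
If $W$ is a twisted sector of $\MM_{g,n}$ with $\dim W\ge2g$, then
\[
H^0(W,\det\cN_W)=0.
\]
\end{theorem}

To prove it we count zeros of invariant quadratic differentials. The count shows that, at a general point of $W$, the automorphism is the identity on some component of the curve that has moduli. Varying this component gives a complete family on which $\det\cN_W$ has no sections. In codimension $2$ the hypothesis reads $3g-5+n\ge2g$, which explains the range $g+n\ge5$.

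For the untwisted sector, the main point is the absence of bivector fields. It is no harder to prove the following.

\begin{theorem}\label{thm:poly}
$H^0(\MM_{g,n},\wedge^p\Theta_{\MM_{g,n}})=0$ for $0<p<3g-3+n$.
\end{theorem}

The case $p=1$ is in \cite{Hac} and the case $p=2$ is in \cite{OS}. We keep their strategy of separating the logarithmic part of a field from its part normal to the boundary. To handle the logarithmic part, Okawa and Sano prove a logarithmic Kodaira--Akizuki--Nakano theorem for stacks by reduction modulo a prime. Since only global sections are involved, we can instead pull back to a smooth projective variety and apply the classical Bogomolov--Sommese theorem.

Several other ideas are borrowed. The Koszul computation and the remark on codimension $1$ are well known for quotients by finite groups; see \cite{GK}, \cite[Section 6]{Wit} and \cite{NS}. The bound $2g-1$ for the dimension of a family of smooth curves with an automorphism is classical, and our count extends it to stable pointed curves. The positivity of a $\psi$-class on one piece of the curve is used in \cite{OS} for each of the common types of sectors found there. For $H^2(\cO)$ we include the argument of Arbarello and Cornalba \cite{AC}. The substantial theorems on $\MM_{g,n}$ that we quote are \eqref{eq:hacking}, Harer's vanishing theorem, and the positivity statements of Section \ref{sec:recap}. All three are quoted in \cite{OS} as well, and no result of \cite{OS} is used.

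\begin{notationconvention}
We assume $2g-2+n>0$ and put $X=\MM_{g,n}$ and $d=\dim X=3g-3+n$. Tangent bundles are denoted by $\Theta$. Since $X$ is defined over $\bQ$ and the groups \eqref{eq:ext} commute with field extensions, we work over $\bC$. A line bundle on a stack with projective coarse space is \emph{big} if a positive power of it descends to a big line bundle. On a point every line bundle is big.
\end{notationconvention}

\section{Preliminaries}

\subsection{Recap of $\MM_{g,n}$}\label{sec:recap}
A reference for the boundary strata is \cite[Chapters XI--XIII]{ACG}. Let $\Gamma$ be the dual graph of a curve in $X$, with $k$ edges. For a vertex $v$, let $\MM_v$ be the moduli stack of stable curves whose genus is that of $v$ and whose markings are the legs and half-edges at $v$. The product $\MM_\Gamma=\prod_v\MM_v$ has dimension $d-k$. The gluing map $\xi\colon\MM_\Gamma\to X$ is unramified, and there is an exact sequence
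\begin{equation}\label{eq:normal}
0\to\Theta_{\MM_\Gamma}\to\xi^*\Theta_X\to\cN_\Gamma\to0,
\qquad
\cN_\Gamma=\bigoplus_{\text{edges }\{h,h'\}}\psi_h^{-1}\otimes\psi_{h'}^{-1}.
\end{equation}
Here $\psi_h$ is the cotangent line at the marking $h$, and $\Theta_{\MM_\Gamma}$ consists of the deformations that preserve the nodes given by the edges of $\Gamma$.

The boundary $\cB_\Gamma$ of $\MM_\Gamma$ is a normal crossing divisor. Its local branches are given by the gluing maps $\MM_{\Gamma'}\to\MM_\Gamma$, where $\Gamma'$ has one more edge. If $\cN_{\Gamma'/\Gamma}$ is the normal line bundle of such a map, then
\begin{equation}\label{eq:det}
\det\cN_{\Gamma'}\simeq\cN_{\Gamma'/\Gamma}\otimes\det\cN_\Gamma|_{\MM_{\Gamma'}}.
\end{equation}

On every moduli stack of stable pointed curves, the $\psi$-classes are big (\cite[Section 4]{Keel}; see \cite[Theorem 3.2 and Lemma 4.3]{Hac}) and the log canonical bundle is ample (\cite[Theorem 4.1]{Fed}; see also \cite[Chapter XIV]{ACG}). If $k\ge1$, every vertex of $\Gamma$ carries a half-edge, so $\det\cN_\Gamma^{\vee}$ is big. Hence $\omega_{\MM_\Gamma}(\cB_\Gamma)\otimes\det\cN_\Gamma^{\vee}$ is big for all $k\ge0$.

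\subsection{Inertia stack}
The inertia stack $IX$ parametrizes pairs $(C,\sigma)$ of a stable pointed curve and an automorphism of it. It is smooth, and the forgetful map $F\colon IX\to X$ is finite and unramified. Its connected components are the \emph{sectors}. The sector $\{\sigma=\mathrm{id}\}$ is $X$, and the others are called \emph{twisted}. Stable pointed curves of genus $0$ have no nontrivial automorphisms, so twisted sectors exist only for $g\ge1$.

On a sector $W$, the tautological automorphism $\sigma$ acts on $F^*\Theta_X$. The invariant part is $\Theta_W$. The sum of the other eigenbundles, which we call the \emph{moving part}, is the normal bundle $\cN_W$. We write $c_W=d-\dim W$ for its rank.

\begin{lemma}\label{lem:codim1}
If $c_W=1$, then $H^a(W,\wedge^b\Theta_W\otimes\cN_W)=0$ for all $a,b$.
\end{lemma}

\begin{proof}
The element $\sigma$ lies in the stabilizer of the point $(C,\sigma)\in W$, and acts on the fibre of $\wedge^b\Theta_W\otimes\cN_W$ by a scalar different from $1$. So the direct image of this bundle on the coarse space of $W$ is zero. This direct image functor is exact in characteristic $0$, and the claim follows.
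\end{proof}

\subsection{Hochschild cohomology}
The stack $X$ is a quotient of a quasi-projective scheme by a linear algebraic group, hence is perfect \cite[Corollary 3.22]{BFN}. For a perfect stack with diagonal $\Delta$, Belmans \cite[Proposition A.1]{NS} shows that
\begin{equation}\label{eq:ext}
\HH^i(X):=\HH^i(\Qcoh X)\simeq\Ext^i_{X\times X}(\Delta_*\cO_X,\Delta_*\cO_X).
\end{equation}

\begin{lemma}\label{lem:ss}
There is a spectral sequence
\[
E_2^{a,b}=\bigoplus_{W}H^a\bigl(W,\wedge^{b-c_W}\Theta_W\otimes\det\cN_W\bigr)\ \Rightarrow\ \HH^{a+b}(X),
\]
where $W$ runs over the sectors with $c_W\le b$.
\end{lemma}

\begin{proof}
By adjunction, $\HH^*(X)$ is the hypercohomology of $\cK=R\mathcal Hom(L\Delta^*\Delta_*\cO_X,\cO_X)$. As $F$ is finite, it is enough to identify $\mathcal H^b(\cK)$ with $\bigoplus_WF_*(\wedge^{b-c_W}\Theta_W\otimes\det\cN_W)$.

\'Etale locally on its coarse space, $X$ is $[U/G]$ with $U$ smooth and $G$ finite, and $IX$ is $[\coprod_{\sigma\in G}U^\sigma/G]$. The pullback of $\Delta_*\cO_X$ to $U\times U$ is $\bigoplus_\sigma\cO_{\Delta_\sigma}$, where $\Delta_\sigma$ is the graph of $\sigma$. Thus
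\[
\mathcal H^b(\cK)|_U=\bigoplus_{\sigma\in G}\sExt^b_{U\times U}(\cO_{\Delta_\sigma},\cO_{\Delta_1}).
\]
The normal bundle of $\Delta_\sigma$ is the tangent bundle of the second factor, so restriction to $U^\sigma=\Delta_\sigma\cap\Delta_1$ gives a canonical map
\begin{equation}\label{eq:local}
\sExt^b(\cO_{\Delta_\sigma},\cO_{\Delta_1})\to\sExt^b(\cO_{\Delta_\sigma},\cO_{U^\sigma})=\wedge^b\Theta_U|_{U^\sigma}.
\end{equation}
At a point of $U^\sigma$, choose formal coordinates with $\sigma^*x_i=\zeta_ix_i$, where $\zeta_i\ne1$ exactly for $i\le c$. By the Koszul resolution of $\cO_{\Delta_\sigma}$, the source of \eqref{eq:local} is the $b$-th cohomology of $\wedge^\bullet\Theta_U$ under exterior multiplication by $\sum_{i\le c}(1-\zeta_i)x_i\partial_i$. Since $x_1,\dots,x_c$ is a regular sequence, this cohomology is free over $\cO_{U^\sigma}$ on the monomials of degree $b$ in the $\partial_i$ that are divisible by $\partial_1\wedge\dots\wedge\partial_c$. So \eqref{eq:local} is an isomorphism onto the summand $\wedge^{b-c}\Theta_{U^\sigma}\otimes\det\cN_{U^\sigma/U}$. The maps \eqref{eq:local} involve no choices and commute with \'etale changes of chart, so they glue.
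\end{proof}

Consequently $\HH^2(X)$ vanishes as soon as the following groups do:
\begin{equation}\label{eq:terms}
\begin{array}{ll}
H^2(W,\cO_W),\quad H^1(W,\Theta_W),\quad H^0(W,\wedge^2\Theta_W)&\text{for }c_W=0,\\[3pt]
H^0(W,\det\cN_W)&\text{for }c_W=2.
\end{array}
\end{equation}
The sectors with $c_W=1$ have been discarded by Lemma \ref{lem:codim1}.

\section{Logarithmic differential forms and Bogomolov--Sommese vanishing}

The Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV} concerns a smooth complex projective variety $Z$, a simple normal crossing divisor $E$ and a line bundle $L$. It states that $H^0(Z,\Omega^j_Z(\log E)\otimes L^{-1})=0$ whenever $j$ is less than the Iitaka dimension of $L$. It passes to stacks by pullback.

\begin{lemma}\label{lem:BS}
Let $Y$ be a smooth proper connected Deligne--Mumford stack with projective coarse space, $D\subset Y$ a normal crossing divisor, and $\cL$ a big line bundle. Then
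\[
H^0(Y,\Omega_Y^j(\log D)\otimes\cL^{-1})=0\quad\text{for }0\le j<\dim Y.
\]
\end{lemma}

\begin{proof}
Take a finite surjection from a scheme onto $Y$ \cite[Th\'eor\`eme 16.6]{LMB} and resolve a dominant component. This gives a generically finite surjection $f\colon Z\to Y$ from a smooth projective variety such that $E=f^{-1}(D)_{\mathrm{red}}$ has simple normal crossings. The bundle $f^*\cL$ is big. Since $f$ is generically \'etale, pullback of logarithmic forms embeds our group in $H^0(Z,\Omega_Z^j(\log E)\otimes f^*\cL^{-1})=0$.
\end{proof}

\section{Twisted sectors of dimension $\ge2g$}\label{sec:sectors}

Let $W$ be a twisted sector. On a dense open substack of $W$ the dual graph of the curve is a constant graph $\Gamma$. We call the points of this substack \emph{general}. As it is reduced, it maps into the stratum of curves with dual graph $\Gamma$. So at a general point $(C,\sigma)$, the space $\Theta_W=\Theta_X^\sigma$ lies in $\Theta_{\MM_\Gamma}$. Taking invariants in the fibre of \eqref{eq:normal} at this point, we get
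\begin{equation}\label{eq:general}
\Theta_W=(\Theta_{\MM_\Gamma})^\sigma,\qquad(\cN_\Gamma)^\sigma=0.
\end{equation}
Let $C^\nu=\coprod_vC_v$ be the normalization of $C$, and let $P\subset C^\nu$ be the reduced divisor of points above the nodes and the markings. The fibre of $\Theta_{\MM_\Gamma}$ is dual to $H^0(C^\nu,\omega^{2}_{C^\nu}(P))$. Hence
\begin{equation}\label{eq:dim}
\dim W=\dim H^0(C^\nu,\omega^{2}_{C^\nu}(P))^\sigma.
\end{equation}

\begin{proposition}\label{prop:component}
Suppose that $\dim W\ge2g$, and let $(C,\sigma)\in W$ be general. Then $\sigma$ is the identity on some component $C_v$ with $\dim\MM_v>0$.
\end{proposition}

\begin{proof}
We assume that there is no such component and show that $\dim W\le2g-1$.

Recall that $g\ge1$. Let $C'\subset C$ be the smallest connected subcurve of arithmetic genus $g$. It is obtained by repeatedly removing smooth rational components that meet the rest of the curve in a single point. So $\omega_{C'}$ has nonnegative degree on every component of $C'$. The rest of $C$ consists of trees of rational curves, each attached to $C'$ at one point. By stability each tree carries a marking, so $\sigma$ preserves it and fixes its attaching point. With that point added the tree is a stable pointed curve of genus $0$, so $\sigma$ is the identity on it. By our assumption, the trees contribute nothing to \eqref{eq:dim}.

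Now let $Z\subset C^\nu$ be the union of a $\sigma$-orbit of components lying over $C'$. Let $D_Z\subset Z$ be the divisor of points above the nodes of $C'$, and put
\[
w_Z=\dim H^0(Z,\omega_Z^2(P))^\sigma,\qquad e_Z=\deg\omega_Z(D_Z)\ge0.
\]
Then $\sum_Zw_Z=\dim W$ and $\sum_Ze_Z=\deg\omega_{C'}=2g-2$. We claim that
\begin{equation}\label{eq:count}
w_Z\le e_Z+1-\tfrac12\deg D_Z\qquad\text{if }w_Z>0.
\end{equation}

If $w_Z>0$, the components of $Z$ have moduli, so by our assumption $\sigma$ has only finitely many fixed points on $Z$. At a fixed point, choose a local coordinate with $\sigma^*z=\zeta z$, where $\zeta\ne1$. Then $\sigma$ multiplies $z^{-1}dz^2$ by $\zeta$, so an invariant quadratic differential cannot have a simple pole there. The points of $P\cap Z$ outside $D_Z$ are markings or attaching points, and these are fixed. Hence all the invariant differentials lie in $H^0(Z,\omega_Z^2(D_Z))$.

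Choose a nonzero invariant differential vanishing at $w_Z-1$ general points of $Z$. It also vanishes at their images under $\sigma$, so it has at least $2(w_Z-1)$ zeros. It is not identically zero on any component, since $\sigma$ permutes the components transitively. Therefore
\[
2(w_Z-1)\le\deg\omega_Z^2(D_Z)=2e_Z-\deg D_Z,
\]
which is \eqref{eq:count}.

If $C'$ is smooth, then $Z=C'$ is the only orbit, and $\dim W\le2g-1$ follows. If $C'$ is singular, then $\deg D_Z\ge1$ for every $Z$. Since $w_Z$ and $e_Z$ are integers, \eqref{eq:count} gives $w_Z\le e_Z$, and this also holds when $w_Z=0$. Summing over $Z$ gives $\dim W\le2g-2$.
\end{proof}

\section{Proof of the noncommutative rigidity}

\subsection{The vanishing of $H^2(\cO)$}
The following statement and its proof go back to Arbarello and Cornalba \cite[Section 2]{AC}.

\begin{proposition}\label{prop:O}
$H^i(X,\cO_X)=0$ for $i=1,2$.
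\end{proposition}

\begin{proof}
We may replace $X$ by its coarse space $\Mbar=\Mbar_{g,n}$. For a projective variety with quotient singularities, the $i$-th rational cohomology is a pure Hodge structure of weight $i$, with $H^{0,i}=H^i(\cO)$ \cite[Section 2.5]{PS}. The latter group does not change under resolution, so it vanishes for $i>0$ if the variety is unirational. This settles $g=0$. It also settles $(1,1)$ and $(1,2)$, since these spaces are dominated by $\{y^2=x^3+ax+b\}\simeq\mathbb A^3$.

For $g\ge1$ and $d\ge3$ we use induction on $d$. Harer's theorem \cite{Har} says that $H_j(M_{g,n},\bQ)=0$ for $j>4g-4+n$ if $n>0$, and for $j>4g-5$ if $n=0$. In our range this covers all $j\ge2d-2$. By Poincar\'e duality $H^i_c(M_{g,n},\bQ)=0$ for $i\le2$, so $H^i(\Mbar,\bQ)$ injects into $H^i(\partial\Mbar,\bQ)$.

The boundary $\partial\Mbar$ is covered by the coarse spaces $\Mbar_\Gamma$ with $\Gamma$ having one edge. A class in $H^i(\partial\Mbar,\bQ)$ that vanishes on all of them has weight less than $i$ \cite[Proposition 8.2.5]{Del}. As $H^i(\Mbar,\bQ)$ is pure of weight $i$, it injects into $\bigoplus_\Gamma H^i(\Mbar_\Gamma,\bQ)$. Finally $H^{0,i}(\Mbar_\Gamma)=0$ for $i=1,2$, by induction and the K\"unneth formula.
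\end{proof}

\subsection{No polyvector fields}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Fix $0<p<d$. We show by descending induction on $k$, for $0\le k\le p$, that
\begin{equation}\label{eq:induction}
H^0\bigl(\MM_\Gamma,\wedge^{p-k}\Theta_{\MM_\Gamma}\otimes\det\cN_\Gamma\bigr)=0
\quad\text{for every $\Gamma$ with $k$ edges.}
\end{equation}
The theorem is the case $k=0$. For $k=p$, the bundle $\det\cN_\Gamma^\vee$ is big and $\dim\MM_\Gamma=d-p>0$, so Lemma \ref{lem:BS} applies with $j=0$.

Let $k<p$, and let $s$ be a section as in \eqref{eq:induction}. Along a boundary branch $\MM_{\Gamma'}\to\MM_\Gamma$ there is a natural projection
\[
\wedge^{p-k}\Theta_{\MM_\Gamma}|_{\MM_{\Gamma'}}\to\wedge^{p-k-1}\Theta_{\MM_{\Gamma'}}\otimes\cN_{\Gamma'/\Gamma}.
\]
By \eqref{eq:det}, the image of $s$ lies in the group \eqref{eq:induction} for $\Gamma'$, so it is zero. Take local coordinates with $\cB_\Gamma=\{x_1\cdots x_r=0\}$, trivialize $\det\cN_\Gamma$, and write $s=\sum_If_I\partial_I$. We have just shown that $x_i$ divides $f_I$ whenever $i\in I$ and $i\le r$. In other words, $s$ is a section of
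\[
\wedge^{p-k}\bigl(\Theta_{\MM_\Gamma}(-\log\cB_\Gamma)\bigr)\otimes\det\cN_\Gamma
\simeq
\Omega^{d-p}_{\MM_\Gamma}(\log\cB_\Gamma)\otimes
\bigl(\omega_{\MM_\Gamma}(\cB_\Gamma)\otimes\det\cN_\Gamma^\vee\bigr)^{-1}.
\]
The line bundle in the last parentheses is big, and $d-p<d-k=\dim\MM_\Gamma$. So $s=0$ by Lemma \ref{lem:BS}.
\end{proof}

\subsection{The contributions from the twisted sectors}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Let $(C,\sigma)\in W$ be general, with dual graph $\Gamma$, and let $v$ be a vertex given by Proposition \ref{prop:component}. Put $S=\MM_v$, and map $S$ to $\MM_\Gamma$ by varying $C_v$ and keeping the other pointed components of $C^\nu$ constant. The glued family over $S$ has an automorphism, again denoted $\sigma$, which is the identity on the varying piece and the given $\sigma$ on the others. As $S$ is connected, we obtain a morphism $f\colon S\to W$ whose image contains $(C,\sigma)$.

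The pullback of \eqref{eq:normal} to $S$ is $\sigma$-equivariant, and we take its moving part. The first term is the sum of $\Theta_S$, on which $\sigma$ acts trivially, and a trivial bundle with a constant action. The last term has no invariants at $(C,\sigma)$ by \eqref{eq:general}, hence none anywhere on $S$. We get an exact sequence
\[
0\to\cO_S^{\oplus m}\to f^*\cN_W\to\cN_\Gamma|_S\to0
\]
for some $m\ge0$. The $\psi$-classes at the other vertices are trivial on $S$, so
\[
f^*\det\cN_W\simeq\bigotimes_h\psi_h^{-1},
\]
where $h$ runs over the branches of nodes that lie on $C_v$. There is at least one such branch: $\sigma\ne\mathrm{id}$ is the identity on $C_v$, so $C$ is reducible. Thus $f^*\det\cN_W$ is the inverse of a big line bundle. As $\dim S>0$, it has no nonzero section, by Lemma \ref{lem:BS} with $j=0$. Every section of $\det\cN_W$ therefore vanishes at every general point of $W$, and so is zero.
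\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(g,n)$ be a pair not listed in \eqref{eq:eight}. We examine the groups \eqref{eq:terms}.

For $W=X$, the first two vanish by Proposition \ref{prop:O} and \eqref{eq:hacking}. The third vanishes trivially if $d\le1$, and by Theorem \ref{thm:poly} if $d\ge3$. The only pair under consideration with $d=2$ is $(0,5)$.

Next let $W$ be a twisted sector with $c_W\in\{0,2\}$, so that $g\ge1$. If $g+n\ge5$, then $\dim W\ge3g-5+n\ge2g$, and Theorem \ref{thm:twisted} gives $H^0(W,\det\cN_W)=0$. This is the required vanishing for $c_W=2$. It also rules out $c_W=0$, for which $\det\cN_W=\cO_W$. If $(g,n)=(1,1)$, then $d=1$ forces $c_W=0$. The only nontrivial automorphism of a general elliptic curve is $-1$, which is defined over all of $X$. So $W\simeq X$, and the previous paragraph applies.

This proves the theorem for $(g,n)\ne(0,5)$. Finally, $X=\MM_{0,5}$ is the blowup of $\mathbb P^2$ at four general points. The only nonzero term of total degree $2$ in Lemma \ref{lem:ss} is $E_2^{0,2}=H^0(X,\omega_X^{-1})$. This is the space of cubics through the four points, of dimension $6$. Its differentials map to subquotients of $H^2(X,\Theta_X)$ and of $H^3(X,\cO_X)=0$. The former is dual to $H^0(X,\Omega^1_X\otimes\omega_X)$, which an anticanonical section embeds in $H^0(X,\Omega_X^1)=0$. Hence $\dim\HH^2(X)=6$.
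\end{proof}

\subsection{The excluded cases}\label{sec:remaining}
Okawa and Sano expect $\HH^2$ to vanish for the pairs \eqref{eq:eight} as well \cite[Section 5.5]{OS}. We point out that this fails for $(1,2)$. Let $(E,o)$ be the elliptic curve with an automorphism $\sigma$ of order $3$, and let $q\ne o$ be another fixed point. Since $q$ has order $3$, it is moved by $-1$, so $\operatorname{Aut}(E,o,q)=\langle\sigma\rangle$. Write $\sigma^*dz=\zeta\,dz$. The cotangent space $H^0(E,\omega_E^2(o+q))$ has an eigenbasis consisting of $dz^2$ and a differential with a simple pole at $o$, with eigenvalues $\zeta^2$ and $\zeta$. So the sector containing $(E,o,q;\sigma)$ is $B\mu_3$, it has codimension $2$, and its normal bundle has trivial determinant. It contributes a line to $E_2^{0,2}$. By the HKR theorem of \cite{FPSS}, which we use only here, $\HH^2$ is isomorphic to $\bigoplus_{a+b=2}E_2^{a,b}$. Hence $\HH^2(\MM_{1,2})\ne0$. We make no claim about the other seven pairs.

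\end{document}
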